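\documentclass[12pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\into}{\hookrightarrow}
\newcommand{\ee}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
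\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Tensorial absorption and intermediate C*-algebras]{Tensorial absorption of inclusions and of their intermediate C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cD$ be strongly self-absorbing. We show that one isomorphism exhibits the $\cD$-stability of a nondegenerate $\cD$-stable inclusion on all of its intermediate C*-algebras. We also show that $\cD$-stable embeddings are generic in each approximate unitary equivalence class of unital embeddings between separable $\cD$-stable C*-algebras. Our main result is that each such class nevertheless contains an embedding which is not even $\cZ$-stable, although all of its intermediate C*-algebras are $\cD$-stable. When the domain is prime, its relative central sequence algebra can be made trivial. This answers two questions of Sarkowicz.
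\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cD$ be a strongly self-absorbing C*-algebra \cite{TW}. Following Sarkowicz \cite{Sar}, an inclusion $B\subseteq A$ is called $\cD$-stable if some isomorphism $A\simeq A\otimes\cD$ carries $B$ onto $B\otimes\cD$, and an embedding is called $\cD$-stable if the inclusion of its image is. This is the C*-algebraic counterpart of a property of subfactors studied by Bisch \cite{Bisch}. For unital inclusions of separable C*-algebras it amounts to the existence of a unital copy of $\cD$ in the relative central sequence algebra $B_\omega\cap A'$. Recent examples come from braid groups \cite{Om} and from amenable actions \cite{Gar}.

There are two main theorems in \cite{Sar}. One says that the isomorphism can be chosen to respect a given countable family of intermediate C*-algebras. The other says that every unital embedding between separable $\cD$-stable C*-algebras is approximately unitarily equivalent to a $\cD$-stable one, so that the latter are dense. We strengthen both, and then show that neither can be pushed to the natural conclusion one might hope for.

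First, countability, separability and units are all unnecessary in the former theorem.

\begin{result}[Theorem \ref{thm:all}]\label{res:all}
Let $B\subseteq A$ be a nondegenerate $\cD$-stable inclusion. There is an isomorphism $\Phi:A\simeq A\otimes\cD$ such that $\Phi(X)=X\otimes\cD$ for every closed $B$-bimodule $X\subseteq A$. In particular, $\Phi(C)=C\otimes\cD$ for every C*-algebra $C$ with $B\subseteq C\subseteq A$.
\end{result}

Second, density can be improved to genericity within each class, and approximate equivalence to asymptotic equivalence.

\begin{result}[Theorem \ref{thm:generic}]\label{res:generic}
Let $A,B$ be unital, separable and $\cD$-stable. Every unital embedding $B\into A$ is strongly asymptotically unitarily equivalent to a $\cD$-stable one. The $\cD$-stable embeddings form a dense $G_\delta$ subset of each approximate unitary equivalence class of unital embeddings.
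\end{result}

These two results have short proofs, based on a theorem of Dadarlat and Winter \cite{DW}. For intermediate algebras of unital inclusions, Theorem \ref{res:all} can also be derived from the splitting theorem of Zacharias \cite{Zach}.

It is then natural to ask whether an inclusion is $\cD$-stable as soon as all of its intermediate C*-algebras are. This is the first question in \cite[Section 6.1]{Sar}, where every non-example is detected by an intermediate algebra. The second question there asks whether $\cD$-stability is automatic for endomorphisms of a purely infinite $\cD$, and whether $\cO_\infty$-stability is automatic for unital inclusions of separable purely infinite simple C*-algebras. Our main theorem gives negative answers, for every $\cD$ and within the class of every embedding.

\begin{result}[Theorem \ref{thm:main}, Corollary \ref{cor:types}]\label{res:main}
Let $\phi:B\into A$ be a unital embedding of unital, separable, $\cD$-stable C*-algebras. Then $\phi$ is strongly asymptotically unitarily equivalent to an embedding $\psi$ such that
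\begin{enumerate}
\item every C*-algebra between $\psi(B)$ and $A$ is $\cD$-stable;
\item $\psi(B)_\omega\cap A'$ has a character, so $\psi$ is not $\cZ$-stable;
\item $\psi(B)_\omega\cap A'=\bC1$ if $B$ is prime.
\end{enumerate}
More generally, given a unital C*-algebra $E$ with $E\otimes\cD\simeq\cD$, we can arrange that \textup{(1)} holds and that $\psi$ absorbs exactly the same strongly self-absorbing C*-algebras as $E$.
\end{result}

No nuclearity, exactness or $K$-theoretic hypothesis is placed on $A$ and $B$, and the theorem applies to $\phi=\id_A$. Particular inclusions which are not $\cZ$-stable were available before, from Villadsen algebras \cite{Sar} and from Bernoulli shifts of nonamenable groups \cite{GL}.

The proof combines two constructions. Both are continuous versions of the diagonal inclusions in \cite[Section 5.2]{Sar}. The first produces, for an arbitrary unital separable $B$, a loop of asymptotically inner endomorphisms whose almost fixed points are almost scalar in a given irreducible representation. It builds on the method of Kishimoto, Ozawa and Sakai \cite{KOS} for moving pure states, which Kishimoto \cite{Kish} used to construct endomorphisms of nuclear C*-algebras. We need a form of their key lemma which is uniform in the states, and we prove one using ultrapowers. The second construction is an endomorphism of $\cD$ which has only trivial relative central sequences, yet forces $\cD$-stability on every algebra containing its image.

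Section \ref{sec:prelim} fixes notation, and Theorems \ref{res:all} and \ref{res:generic} are proved in Section \ref{sec:stable}. The two constructions occupy Sections \ref{sec:loops} and \ref{sec:rho}. They are combined in Section \ref{sec:main}, and Section \ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Tensor products are minimal. An element of one tensor factor is identified with its image in the tensor product, and factors are reordered when convenient. For a closed subspace $X\subseteq A$, we write $X\otimes\cD$ for the closure of $X\odot\cD$ in $A\otimes\cD$. The notation $a\approx_\ee b$ means $\|a-b\|\le\ee$.

We fix a free ultrafilter $\omega$ and denote by $A_\omega$ the norm ultrapower of $A$. For a unital embedding $\psi:B\into A$ we put
\begin{equation}
F(\psi):=\psi(B)_\omega\cap A'.
\end{equation}

For unital *-homomorphisms $\phi,\psi:B\to A$, we write $\phi\sim\psi$ if they are strongly asymptotically unitarily equivalent. That is, there is a norm-continuous path $(u_t)_{t\ge0}$ of unitaries in $A$ with $u_0=1$ and $u_t\phi(b)u_t^*\to\psi(b)$ for all $b\in B$. This equivalence relation is preserved by composition on either side with unital *-homomorphisms.

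\subsection{Strongly self-absorbing C*-algebras}
Throughout, $\cD$ is strongly self-absorbing and $\cZ$ is the Jiang--Su algebra. We use the following facts.
\begin{enumerate}
\item[(D1)] $\cD$ is simple and nuclear, and $\cD\simeq\cD^{\otimes n}\simeq\cD^{\otimes\infty}$ \cite{TW}. It is $\cZ$-stable and $K_1$-injective \cite{Win}.
\item[(D2)] If $A$ is unital, any two unital *-homomorphisms $\cD\to A\otimes\cD$ are strongly asymptotically unitarily equivalent \cite[Theorem 2.2]{DW}.
\item[(D3)] Among separable C*-algebras, $\cD$-stability passes to quotients and extensions \cite[Corollary 3.3 and Theorem 4.3]{TW}.
\item[(D4)] A unital inclusion $B\subseteq A$ of separable C*-algebras is $\cD$-stable if and only if $\cD$ embeds unitally in $B_\omega\cap A'$. Equivalently, for all finite $\cF\subseteq\cD$, $\cG\subseteq A$ and all $\ee>0$, there is a u.c.p.\ map $\mu:\cD\to B$ with
\begin{equation}\label{eq:local}
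\|\mu(dd')-\mu(d)\mu(d')\|<\ee,\qquad\|[\mu(d),a]\|<\ee
\end{equation}
for all $d,d'\in\cF$ and $a\in\cG$ \cite[Sections 3 and 4.2]{Sar}. When $B=A$, this characterizes $\cD$-stability of $A$.
\end{enumerate}

\subsection{Loops of *-homomorphisms}
Let
\begin{equation}
\cI:=\{h\in C([0,1],M_2)\mid h(0)=h(1)\in\bC1\}.
\end{equation}
The algebra $\cZ$ contains a prime dimension drop algebra unitally \cite{JS}, and the latter contains a copy of $C_0((0,1),M_2)$. We may therefore fix a unital inclusion $\cI\subseteq\cZ$. Define a contraction $z\in\cI\subseteq\cZ$ by
\begin{equation}
z(t):=\min\{1,4t,4-4t\}\,e_{12}.
\end{equation}

A \emph{loop} is a point-norm continuous family $(\beta_t)_{t\in[0,1]}$ of unital *-homomorphisms $B\to A$ with $\beta_0=\beta_1$. It defines a unital *-homomorphism
\begin{equation}
\hat\beta:B\to A\otimes\cI\subseteq A\otimes\cZ,\qquad\hat\beta(b)(t):=\diag(\beta_t(b),\beta_0(b)).
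\end{equation}
For any unital C*-algebra $R$ and $x\in B\otimes R$, evaluating the commutator with $z$ at $t$ gives
\begin{equation}\label{eq:loop}
\max_{t\in[\frac14,\frac34]}\|(\beta_t\otimes\id_R)(x)-(\beta_0\otimes\id_R)(x)\|\le\|[(\hat\beta\otimes\id_R)(x),z]\|.
\end{equation}

\section{$\cD$-stable embeddings}\label{sec:stable}

\subsection{All intermediate bimodules}
An inclusion $B\subseteq A$ is \emph{nondegenerate} if $B$ contains an approximate unit of $A$.

\begin{theorem}\label{thm:all}
Let $B\subseteq A$ be a nondegenerate $\cD$-stable inclusion. There is an isomorphism $\Phi:A\simeq A\otimes\cD$ such that
\begin{enumerate}
\item $\Phi(X)=X\otimes\cD$ for every closed $B$-bimodule $X\subseteq A$;
\item $\Phi\circ T=(T\otimes\id_\cD)\circ\Phi|_X$ for every completely bounded $B$-bimodule map $T:X\to Y$ between such bimodules;
\item if $A$ is unital, then $\Phi\sim\id_A\otimes1_\cD$ through unitaries in $B\otimes\cD$.
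\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi_0:A\simeq A\otimes\cD$ satisfy $\Phi_0(B)=B\otimes\cD$. Extend it to multiplier algebras, and define $\kappa:\cD\to\cM(A)$ by $\kappa(d):=\Phi_0^{-1}(1\otimes d)$. Each $\kappa(d)$ multiplies $B$ into itself on both sides.

Let $(e_\lambda)\subseteq B$ be an approximate unit of $A$. If $x\in X$, then $\kappa(d)x=\lim(\kappa(d)e_\lambda)x\in X$, and the same formula gives $T(\kappa(d)x)=\kappa(d)T(x)$. Arguing likewise on the right, we see that $X$ is a $\kappa(\cD)$-bimodule and $T$ is a $\kappa(\cD)$-bimodule map.

Choose an isomorphism $\gamma:\cD\simeq\cD\otimes\cD$. By (D2) there is a unitary path $(v_t)$ in $\cD\otimes\cD$ with $v_0=1$ and $v_t(d\otimes1)v_t^*\to\gamma(d)$. Put
\begin{equation}
\Phi:=(\Phi_0^{-1}\otimes\id_\cD)\circ(\id_A\otimes\gamma)\circ\Phi_0,\qquad w_t:=(\kappa\otimes\id_\cD)(v_t).
\end{equation}
Then $\Phi$ is an isomorphism, and
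\begin{equation}\label{eq:Phi}
\Phi(a)=\lim_{t\to\infty}w_t(a\otimes1)w_t^*\qquad(a\in A).
\end{equation}
This gives (3).

Multiplication by $w_t$ or $w_t^*$ on either side preserves $X\otimes\cD$ and commutes with $T\otimes\id_\cD$. So \eqref{eq:Phi} gives $\Phi(X)\subseteq X\otimes\cD$, as well as (2). Conversely, if $\Phi(a)\in X\otimes\cD$, then
\begin{equation}
a\otimes1=\lim_{t\to\infty}w_t^*\Phi(a)w_t\in X\otimes\cD.
\end{equation}
Slicing by a state of $\cD$ gives $a\in X$. As $\Phi$ is onto, (1) follows.
\end{proof}

\subsection{Genericity}
For $A,B$ unital and separable, the unital embeddings $B\into A$ form a Polish space in the point-norm topology. Each approximate unitary equivalence class is closed, being the closure of the unitary orbit of any of its members.

\begin{theorem}\label{thm:generic}
Let $A,B$ be unital, separable and $\cD$-stable, and let $\phi:B\into A$ be a unital embedding. There is a $\cD$-stable embedding $\psi\sim\phi$. The $\cD$-stable embeddings form a dense $G_\delta$ subset of the approximate unitary equivalence class of $\phi$.
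\end{theorem}

\begin{proof}
Applying Theorem \ref{thm:all} to $A\subseteq A$ and $B\subseteq B$ gives isomorphisms $\theta_A\sim\id_A\otimes1_\cD$ and $\theta_B\sim\id_B\otimes1_\cD$. As in \cite[Section 4.3]{Sar}, put $\psi:=\theta_A^{-1}\circ(\phi\otimes\id_\cD)\circ\theta_B$. It is $\cD$-stable because $\phi\otimes\id_\cD$ is, and
\begin{equation}
\psi\sim\theta_A^{-1}\circ(\id_A\otimes1_\cD)\circ\phi\sim\phi.
\end{equation}
The unitary conjugates of $\psi$ are $\cD$-stable, and they are dense in the class of $\phi$.

Let $(\cF_k)$ and $(\cG_k)$ be increasing sequences of finite subsets of $\cD$ and $A$ with dense unions. Let $U_k$ be the set of unital embeddings $\sigma$ for which there is a u.c.p.\ map $\mu:\cD\to B$ such that $\sigma\circ\mu$ satisfies \eqref{eq:local} for $(\cF_k,\cG_k,1/k)$. Each $U_k$ is open. By (D4), $\bigcap_kU_k$ is the set of $\cD$-stable unital embeddings.
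\end{proof}

\section{Loops of asymptotically inner endomorphisms}\label{sec:loops}

\subsection{Approximately central transitivity}
We recall Kadison's transitivity theorem \cite[Theorem 2.7.5]{Ped} in the form we need. Let $\pi$ be an irreducible representation of a unital C*-algebra $C$ on $H$. Any unit vector can be moved to any other by some $\pi(e^{ih})$ with $h=h^*\in C$. Also, if $S\in\cB(H)$ is self-adjoint and $L\subseteq H$ is finite-dimensional, there is $k=k^*\in C$ with $\pi(k)|_L=S|_L$ and $\|k\|\le3\|S|_L\|$.

The convexity argument behind quasicentral approximate units \cite{Arv} allows us to control commutators as well.

\begin{lemma}\label{lem:lift}
Let $\pi$ be an irreducible representation of a unital C*-algebra $C$ on $H$. Let $\cF\subseteq C$ be finite, $L\subseteq H$ be finite-dimensional and $\ee>0$. Suppose that $S\in\cB(H)$ is self-adjoint and $\|[S,\pi(b)]\|<\ee$ for $b\in\cF$. Then there is $h=h^*\in C$ with $\pi(h)|_L=S|_L$ and $\|[h,b]\|<\ee$ for $b\in\cF$.
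\end{lemma}

\begin{proof}
The normal extension of $\pi$ identifies $\cB(H)$ with a central summand of $C^{**}$. Let $s$ be the element of this summand corresponding to $S$. There is $\ee'<\ee$ such that $\|[s,b]\|\le\ee'$ for $b\in\cF$.

By Kaplansky's density theorem there are nets in $C$, over a common directed set, with $h_\lambda=h_\lambda^*\to s$ and $y_{\lambda,b}\to[s,b]$ in the weak* topology, and with $\|y_{\lambda,b}\|\le\ee'$. Then $[h_\lambda,b]-y_{\lambda,b}\to0$ weakly in $C$, and $(\pi(h_\lambda)-S)\zeta\to0$ weakly in $H$ for $\zeta$ in a basis of $L$. Given $\delta>0$, the Hahn--Banach theorem yields a convex combination $h'$ of the $h_\lambda$ such that
\begin{equation}
\|[h',b]\|\le\ee'+\delta\quad(b\in\cF),\qquad\|(S-\pi(h'))|_L\|\le\delta.
\end{equation}
Choose $k=k^*\in C$ with $\|k\|\le3\delta$ and $\pi(k)|_L=(S-\pi(h'))|_L$. For small $\delta$, the element $h:=h'+k$ is as required.
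\end{proof}

For the rest of this section, $B$ is a unital separable C*-algebra and $\pi$ is an irreducible representation of $B$ on $H$. For a unit vector $\xi\in H$, put $f_\xi(b):=\langle\pi(b)\xi,\xi\rangle$. We fix a metric $\Delta$ inducing the weak* topology on the state space of $B$.

The next lemma is a variant of \cite[Lemma 2.2]{KOS}. The point is that $\delta$ depends on neither vector.

\begin{lemma}\label{lem:uniform}
For every finite $\cF\subseteq B$ and $\ee>0$ there is $\delta>0$ with the following property. Whenever $\xi,\eta\in H$ are unit vectors with $\Delta(f_\xi,f_\eta)<\delta$, there is $h=h^*\in B$ such that
\begin{equation}\label{eq:uniform}
\|\pi(e^{ih})\xi-\eta\|<\ee\quad\text{and}\quad\|[h,b]\|<\ee\quad(b\in\cF).
\end{equation}
\end{lemma}

\begin{proof}
Suppose not, and choose unit vectors $\xi_n,\eta_n$ with $\Delta(f_{\xi_n},f_{\eta_n})<1/n$ for which no such $h$ exists. Let $\Pi$ be the representation of $B_\omega$ on the Hilbert space ultrapower $H_\omega$ given by $\Pi((b_n))(\zeta_n):=(\pi(b_n)\zeta_n)$. By Kadison's theorem applied in each coordinate, the unitaries of $B_\omega$ act transitively on the unit sphere of $H_\omega$. Thus $\Pi$ is irreducible.

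The vectors $\xi:=(\xi_n)$ and $\eta:=(\eta_n)$ induce the same state on $B\subseteq B_\omega$. Hence $\Pi(b)\xi\mapsto\Pi(b)\eta$, for $b\in B$, defines a partial isometry $V\in\Pi(B)'$ with $\langle V\xi,\eta\rangle=1$. By the Russo--Dye theorem, $V$ is in the closed convex hull of the unitaries of $\Pi(B)'$. One of these unitaries, say $U$, therefore satisfies $\mathrm{Re}\langle U\xi,\eta\rangle>1-\ee^2/2$, that is, $\|U\xi-\eta\|<\ee$. After a small perturbation we may assume that $U=e^{iS}$, where $S\in\Pi(B)'$ is self-adjoint with finite spectrum.

Now $\xi$ lies in a finite-dimensional $S$-invariant subspace $L$. Lemma \ref{lem:lift} gives $h=h^*\in B_\omega$ with $\Pi(h)|_L=S|_L$ and $\|[h,b]\|<\ee$ for $b\in\cF$. In particular $\Pi(e^{ih})\xi=U\xi$. If $(h_n)$ is a self-adjoint lift of $h$, then \eqref{eq:uniform} holds for $(\xi_n,\eta_n,h_n)$ for $\omega$-almost all $n$. This is a contradiction.
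\end{proof}

\subsection{Construction of the loop}
Fix finite sets $\emptyset=\cF_0\subseteq\cF_1\subseteq\cdots\subseteq B$ with dense union, and put $\ee_n:=2^{-n}/12$.

\begin{lemma}\label{lem:cantor}
For $n\ge0$, let $\cH_n\subseteq B$ be a nonempty finite set of self-adjoint elements such that $\|[h,b]\|<\ee_n$ for $h\in\cH_n$ and $b\in\cF_n$. There is a unital *-homomorphism $\alpha:B\to B\otimes\cZ$ with $\alpha\sim\id_B\otimes1_\cZ$ such that
\begin{equation}\label{eq:words}
\limsup_{n\to\infty}\ \max_{h_j\in\cH_j}\|[e^{ih_0}\cdots e^{ih_n},x]\|\le\|[(\alpha\otimes\id_R)(x),z]\|
\end{equation}
for every unital C*-algebra $R$ and every $x\in B\otimes R$.
\end{lemma}

\begin{proof}
Identify the compact, totally disconnected, metrizable space $K:=\prod_n\cH_n$ with a closed subset of $[\frac14,\frac34]$. Extend the $n$th coordinate function $K\to\cH_n$ to $\bar h_n\in C([0,1],B)$ by letting it vanish at $0$ and $1$, and interpolating linearly on the remaining gaps. Its values lie in the convex hull of $\cH_n\cup\{0\}$, so $\|[\bar h_n,b]\|\le\ee_n$ for $b\in\cF_n$.

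Define a continuous path $(W_s)_{s\ge0}$ of unitaries in $C([0,1],B)$ by
\begin{equation}
W_{n+r}:=e^{i\bar h_0}\cdots e^{i\bar h_{n-1}}e^{ir\bar h_n}\qquad(n\ge0,\ r\in[0,1]).
\end{equation}
For $b\in\cF_n$ we have $W_{n+r}bW_{n+r}^*\approx_{\ee_n}W_nbW_n^*$. Since $\sum\ee_n<\infty$, it follows that $W_sbW_s^*$ converges in $C([0,1],B)$ as $s\to\infty$, for every $b\in B$. The limit defines a loop $(\beta_t)$ with $\beta_0=\beta_1=\id_B$.

Put $\alpha:=\hat\beta$. The unitaries $\diag(W_s,1)\in B\otimes\cI$ show that $\alpha\sim\id_B\otimes1_\cZ$. For $x\in B\otimes R$ we have $W_s(t)xW_s(t)^*\to(\beta_t\otimes\id_R)(x)$ uniformly in $t$. As $t$ runs through $K$, the unitary $W_{n+1}(t)$ runs through all the products in \eqref{eq:words}. Now apply \eqref{eq:loop}.
\end{proof}

\begin{prop}\label{prop:alpha}
Let $\xi_0\in H$ be a unit vector and $f:=f_{\xi_0}$. There is a unital *-homomorphism $\alpha:B\to B\otimes\cZ$ with $\alpha\sim\id_B\otimes1_\cZ$ such that:
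\begin{enumerate}
\item $\|\pi(b)-f(b)1\|\le3\|[\alpha(b),z]\|$ for all $b\in B$;
\item if $R$ is a unital C*-algebra, $x\in B\otimes R$ and $y:=(f\otimes\id_R)(x)$, then
\begin{equation}
\|(f\otimes\id_R)(x^*x)-y^*y\|\le\|[(\alpha\otimes\id_R)(x),z]\|^2.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We choose two families of self-adjoint elements, one for each assertion, and then apply Lemma \ref{lem:cantor} to their union.

For $n\ge1$, let $\delta_n$ be given by Lemma \ref{lem:uniform} for $(\cF_n,\ee_n)$. We may assume that $\delta_n$ decreases to $0$. The state space is compact, so there is a finite set $\Sigma_n$ of unit vectors such that every vector state of $\pi$ is at distance less than $\delta_n/2$ from some $f_\zeta$ with $\zeta\in\Sigma_n$. For each pair $(\zeta,\zeta')\in\Sigma_n\times\Sigma_{n+1}$ with $\Delta(f_\zeta,f_{\zeta'})<\delta_n$, choose an element $h$ as in Lemma \ref{lem:uniform}. Let $\cH_n'$ be the finite set of these elements. Let $\cH_0'$ contain, for each $\zeta\in\Sigma_1$, one self-adjoint $h$ with $\pi(e^{ih})\xi_0=\zeta$.

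Next, let $p$ be the projection onto $\bC\xi_0$ and put $S_0:=p$. The convex hull of the finite-rank projections above $p$ contains a quasicentral approximate unit for the compact operators \cite{Arv}. So for $n\ge1$ there is a finite-rank positive contraction $S_n$ with
\begin{equation}
S_n\xi_0=\xi_0,\qquad\|[\arccos S_n,\pi(b)]\|<\ee_n\quad(b\in\cF_n).
\end{equation}
As $H$ is separable, we can choose increasing finite-dimensional subspaces $L_n$, $n\ge0$, with dense union, such that $L_n$ contains the ranges of $S_n$ and $S_{n+1}$. Lemma \ref{lem:lift} gives $k_n=k_n^*\in B$ with $\pi(k_n)=\arccos S_n$ on $L_n$ and $\|[k_n,b]\|<\ee_n$ for $b\in\cF_n$. Since $L_n$ is invariant under $S_n$, we have $\pi(\cos k_n)=S_n$ on $L_n$.

Let $\alpha$ be given by Lemma \ref{lem:cantor} for $\cH_n:=\{\pm h\mid h\in\cH_n'\cup\{k_n\}\}$.

To prove (1), we may assume that $f(b)=0$. Put $s:=\|[\alpha(b),z]\|$ and let $\eta\in H$ be a unit vector. Choose $\eta_n\in\Sigma_n$ with $\Delta(f_{\eta_n},f_\eta)<\delta_n/2$. Then $\Delta(f_{\eta_n},f_{\eta_{n+1}})<\delta_n$. So there are $h_n\in\cH_n'$ with $\pi(e^{ih_0})\xi_0=\eta_1$ and $\pi(e^{ih_n})\eta_n\approx_{\ee_n}\eta_{n+1}$ for $n\ge1$. The unitary $u_n:=e^{-ih_0}\cdots e^{-ih_n}$ satisfies $\pi(u_n^*)\xi_0\approx_{1/12}\eta_{n+1}$, whence
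\begin{equation}
|f_{\eta_{n+1}}(b)|\le|f(u_nbu_n^*)|+\tfrac16\|\pi(b)\|\le\|[u_n,b]\|+\tfrac16\|\pi(b)\|.
\end{equation}
Letting $n\to\infty$ and using \eqref{eq:words}, we get $|f_\eta(b)|\le s+\frac16\|\pi(b)\|$. The norm of an operator is at most twice its numerical radius. Hence $\|\pi(b)\|\le2s+\frac13\|\pi(b)\|$, which is (1).

To prove (2), put $c_n:=\cos k_0\cdots\cos k_n$. The range of $S_j$ lies in $L_{j-1}$ for $j\ge1$, and $pS_j=p$. So for $\eta\in L_n$ we have
\begin{equation}
\pi(c_n)\eta=S_0S_1\cdots S_n\eta=p\eta.
\end{equation}
Thus the contractions $\pi(c_n)$ converge strongly to $p$. Each $c_n$ is a convex combination of the products $e^{\pm ik_0}\cdots e^{\pm ik_n}$, so \eqref{eq:words} gives
\begin{equation}
\limsup_n\|[c_n,x]\|\le s:=\|[(\alpha\otimes\id_R)(x),z]\|.
\end{equation}
Represent $R$ faithfully, and put $X:=(\pi\otimes\id_R)(x)$ and $P:=p\otimes1$. Passing to the strong limit gives $\|[P,X]\|\le s$, so $\|(1-P)XP\|\le s$. Assertion (2) now follows from
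\begin{equation}
PX^*(1-P)XP=p\otimes\bigl((f\otimes\id_R)(x^*x)-y^*y\bigr).\qedhere
\end{equation}
\end{proof}

\section{An endomorphism of $\cD$}\label{sec:rho}

\subsection{The construction}
By (D2), there is a point-norm continuous path $(\mu_t)_{t\in[0,1]}$ of unital *-homomorphisms $\cD\to\cD\otimes\cD$ with $\mu_0(d)=d\otimes1$ and $\mu_1(d)=1\otimes d$. Define $\lambda_t:\cD^{\otimes2}\to\cD^{\otimes3}$ by
\begin{equation}
\lambda_t(c\otimes d):=\begin{cases}c\otimes\mu_{2t}(d),&t\in[0,\frac12],\\ \mu_{2t-1}(c)\otimes d,&t\in[\frac12,1].\end{cases}
\end{equation}
This is a path from $x\mapsto x\otimes1$ to $x\mapsto1\otimes x$, and
\begin{equation}\label{eq:legs}
\lambda_t(\cD\otimes1)\subseteq\cD\otimes\cD\otimes1\qquad(t\in[0,1]).
\end{equation}

Choose continuous functions $g_n:[0,1]\to[0,1]$ with $g_n(0)=g_n(1)=0$, $g_n(\frac12)=1$ and $g_ng_{n+1}=g_{n+1}$. Put
\begin{equation}
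N:=\bigotimes_{k\ge1}\cD^{\otimes2},\qquad Q:=\bigotimes_{k\ge1}\cD^{\otimes3},\qquad\Lambda_t:=\bigotimes_{k\ge1}\lambda_{g_{2k+1}(t)}:N\to Q.
\end{equation}
Checking on finite tensors shows that $(\Lambda_t)$ is a loop. We define
\begin{equation}
\rho:=\hat\Lambda:N\to Q\otimes\cZ.
\end{equation}
By (D1), both $N$ and $Q\otimes\cZ$ are isomorphic to $\cD$.

\begin{lemma}\label{lem:gap}
There is a state $\tau$ on $N$ such that, for every unital C*-algebra $R$ and every $x\in R\otimes N$,
\begin{equation}
\|x-(\id_R\otimes\tau)(x)\otimes1_N\|\le2\|[(\id_R\otimes\rho)(x),z]\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $P:=\cD^{\otimes\infty}$, and regroup the factors so that $N=P\otimes P$ and $Q=P\otimes P\otimes P$. Then $\Lambda_0$ and $\Lambda_{1/2}$ are the embeddings into the first two and the last two factors. Let $\tau_0$ be a state on $P$, and put $\tau:=\tau_0\otimes\tau_0$ and $\delta:=\|[(\id_R\otimes\rho)(x),z]\|$.

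We use leg notation, with $R$ as leg $0$. By \eqref{eq:loop}, $x_{012}\approx_\delta x_{023}$. Let $y:=(\id_R\otimes\id_P\otimes\tau_0)(x)\in R\otimes P$. Slicing leg $3$ by $\tau_0$ gives $x\approx_\delta y_{02}$. Slicing leg $2$ of this relation gives $y\approx_\delta(\id_R\otimes\tau)(x)\otimes1_P$. The last two estimates prove the lemma.
\end{proof}

\subsection{Intermediate C*-algebras}
We need two lemmas before we can treat the algebras containing $\rho(N)$.

\begin{lemma}\label{lem:average}
For every $\ee>0$ there are unitaries $u_1,\dots,u_m\in\cD$ with $\|\frac1m\sum_ju_j\otimes u_j^*\|<\ee$.
\end{lemma}

\begin{proof}
It is enough to find a family for which the norm is some $r<1$. Indeed, the $n$-fold tensor products of its members, in $\cD^{\otimes n}\simeq\cD$, then give the norm $r^n$.

Suppose that the norm is $1$ for every finite family, and consider families containing $1$. If an average of unitaries, one of which is $1$, has norm $1$, then these unitaries have common approximately fixed unit vectors in a faithful representation. By weak* compactness, some state on $\cD\otimes\cD$ therefore takes the value $1$ at $u\otimes u^*$ for every unitary $u\in\cD$.

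Its GNS vector $\xi$ satisfies $(u\otimes1)\xi=(1\otimes u)\xi$, and so $(c\otimes1)\xi=(1\otimes c)\xi$ for all $c\in\cD$. Consequently
\begin{equation}
(cd\otimes1)\xi=(c\otimes d)\xi=(1\otimes dc)\xi=(dc\otimes1)\xi.
\end{equation}
The proper closed left ideal $\{c\in\cD\mid(c\otimes1)\xi=0\}$ thus contains all commutators. The left ideal generated by the commutators is two-sided, so this is impossible in the simple noncommutative algebra $\cD$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $C\subseteq M$ be a unital inclusion with $C$ separable. Suppose that $\sigma:\cD\to C_\omega$ and $\zeta:\cD\to M_\omega\cap C'$ are unital *-homomorphisms with commuting ranges, and that
\begin{equation}\label{eq:glue}
\zeta(d)[\sigma(d'),c]\in C_\omega\qquad(d,d'\in\cD,\ c\in C).
\end{equation}
Then $C$ is $\cD$-stable.
\end{lemma}

\begin{proof}
Let $C_1:=C^*(C,\sigma(\cD))\subseteq C_\omega$, and let $J_1$ be the closed ideal of $C_1$ generated by the commutators $[\sigma(d'),c]$. Since $\zeta(\cD)$ commutes with $C_1$, condition \eqref{eq:glue} shows that $J_2:=\overline{\mathrm{span}}\,\zeta(\cD)J_1$ lies in $C_\omega$. Moreover, $J_2$ is a quotient of $J_1\otimes\cD$, and it is an ideal of the separable C*-algebra $C_2:=C_1+J_2$.

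As $J_1\subseteq J_2$, the algebra $C_2/J_2$ is generated by commuting images of $C$ and $\cD$. So it is a quotient of $C\otimes\cD$. By (D3), $C_2$ is $\cD$-stable.

Given finite sets $\cF\subseteq\cD$, $\cG\subseteq C$ and $\ee>0$, there is therefore a u.c.p.\ map $\cD\to C_2\subseteq C_\omega$ satisfying \eqref{eq:local}. By the Choi--Effros theorem it lifts to a sequence of u.c.p.\ maps $\cD\to C$, and $\omega$-almost all of these satisfy \eqref{eq:local}. By (D4), $C$ is $\cD$-stable.
\end{proof}

\begin{prop}\label{prop:between}
Let $R$ be a unital separable C*-algebra. Every C*-algebra $C$ with $1_R\otimes\rho(N)\subseteq C\subseteq R\otimes Q\otimes\cZ$ is $\cD$-stable.
\end{prop}

\begin{proof}
Put $M:=R\otimes Q\otimes\cZ$. For $d\in\cD$, let $d_{k,i}\in Q$ be the copy of $d$ in leg $i$ of the $k$th factor $\cD^{\otimes3}$. These elements are asymptotically central in $M$ as $k\to\infty$. Let $\sigma_k,\sigma_k':\cD\to C$ be the restrictions of $\rho$ to the first and second legs of the $k$th factor of $N$.

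Put $q_k:=g_{2k}e_{11}\in\cI$. These positive contractions commute with $R\otimes Q$ and with $\rho(N)$, and $q_kq_l=q_l$ for $l>k$. The function $g_{2k+1}$ vanishes wherever $g_{2k}\ne1$, and it equals $1$ wherever $g_{2l}\ne0$ for some $l>k$. Hence, for $l>k$,
\begin{align}
(1-q_k)\sigma_k(d)&=(1-q_k)d_{k,1},&(1-q_k)\sigma_k'(d)&=(1-q_k)d_{k,2},\label{eq:far}\\
q_l\sigma_k(d)&=q_ld_{k,2},&q_l\sigma_k'(d)&=q_ld_{k,3}.\label{eq:near}
\end{align}
For $x\in M$, let $\nu(x)$ be the limit of the decreasing sequence $\|q_kxq_k\|$. We claim that, for $x\in C$ and contractions $d\in\cD$,
\begin{equation}\label{eq:claim}
\limsup_{l\to\infty}\dist(d_{l,1}x,C)\le4\nu(x).
\end{equation}

The idea is to split $x$, inside $C$, into a part almost annihilated by $q_l$ on the left and a part on which $q_l$ is small on the right. Let $\ee>0$, take $u_1,\dots,u_m$ from Lemma \ref{lem:average}, and put
\begin{equation}
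y_k:=\frac1m\sum_j\sigma_k'(u_j)\,x\,\sigma_k(u_j)^*\in C,\qquad r_k:=\max_{i,j}\|[(u_j)_{k,i},x]\|.
\end{equation}
Then $r_k\to0$. Let $l>k$. By \eqref{eq:near},
\begin{equation}
q_ly_k\approx_{r_k}q_lx\cdot\frac1m\sum_j(u_j)_{k,3}\,\sigma_k(u_j)^*.
\end{equation}
By \eqref{eq:legs}, $\sigma_k(\cD)$ commutes with the third leg of the $k$th factor of $Q$. As $\cD$ is nuclear, the last average is thus the image of $\frac1m\sum_ju_j\otimes u_j^*$ under a *-homomorphism. Therefore
\begin{equation}\label{eq:left}
\|q_ly_k\|\le\ee\|x\|+r_k.
\end{equation}
Using \eqref{eq:near} on the other side gives
\begin{equation}
y_kq_l\approx_{r_k}v_kxq_l,\qquad\text{where }v_k:=\frac1m\sum_j\sigma_k'(u_j)(u_j^*)_{k,2}.
\end{equation}
By \eqref{eq:far}, $v_k(1-q_k)=1-q_k$, that is, $1-v_k=(1-v_k)q_k$. Since $q_l=q_kq_l$, we obtain
\begin{equation}\label{eq:right}
\|(x-y_k)q_l\|\le2\|q_kxq_k\|+r_k.
\end{equation}

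Now let $w_l:=d_{l,1}-\sigma_l(d)$. Then $\|w_l\|\le2$, and $w_l=w_lq_l=q_lw_l$ by \eqref{eq:far}. We have
\begin{equation}
d_{l,1}x-\bigl(\sigma_l(d)y_k+(x-y_k)\sigma_l(d)\bigr)=w_ly_k+(x-y_k)w_l+[d_{l,1},x-y_k].
\end{equation}
The bracketed term on the left lies in $C$. For fixed $k$, the commutator tends to $0$ as $l\to\infty$. So \eqref{eq:left} and \eqref{eq:right} give
\begin{equation}
\limsup_{l\to\infty}\dist(d_{l,1}x,C)\le2\ee\|x\|+4\|q_kxq_k\|+4r_k.
\end{equation}
Letting $k\to\infty$ and then $\ee\to0$ proves \eqref{eq:claim}.

For $d'\in\cD$, $c\in C$ and $l>k$, equation \eqref{eq:near} gives $q_l[\sigma_k(d'),c]q_l=q_l[d'_{k,2},c]q_l$. Thus
\begin{equation}\label{eq:small}
\nu([\sigma_k(d'),c])\le\|[d'_{k,2},c]\|\longrightarrow0\qquad(k\to\infty).
\end{equation}
Fix dense sequences in the unit balls of $\cD$ and $C$. By \eqref{eq:claim} and \eqref{eq:small}, we can choose $l(k)>k$ such that
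\begin{equation}
\dist\bigl(d_{l(k),1}[\sigma_k(d'),c],C\bigr)\le4\|[d'_{k,2},c]\|+\frac1k
\end{equation}
whenever $d,d'$ and $c$ are among the first $k$ terms of these sequences.

Define $\sigma(d):=(\sigma_k(d))_k\in C_\omega$ and $\zeta(d):=(d_{l(k),1})_k\in M_\omega\cap M'$. Their ranges commute because $l(k)\ne k$. Condition \eqref{eq:glue} holds on the dense sequences by the choice of $l(k)$, and hence everywhere. Lemma \ref{lem:glue} completes the proof.
\end{proof}

\section{Prescribing relative central sequences}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\phi:B\into A$ be a unital embedding of unital, separable, $\cD$-stable C*-algebras. Let $E$ be a unital C*-algebra with $E\otimes\cD\simeq\cD$. There is a unital embedding $\psi\sim\phi$ with the following properties.
\begin{enumerate}
\item Every C*-algebra $C$ with $\psi(B)\subseteq C\subseteq A$ is $\cD$-stable.
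\item There are unital *-homomorphisms $E_\omega\cap E'\to F(\psi)\to E_\omega\cap E'$ whose composition is the identity.
\item If $E=\bC$ and $B$ is prime, there are contractions $a_1,a_2\in A$ with
\begin{equation}\label{eq:17}
\dist(b,\bC1)\le17\max_{i=1,2}\|[\psi(b),a_i]\|\qquad(b\in B).
\end{equation}
In particular, $F(\psi)=\bC1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\pi$ be an irreducible representation of $B$. If $B$ is prime, we take $\pi$ faithful, as we may because separable prime C*-algebras are primitive \cite[Proposition 4.3.6]{Ped}. Let $f$ and $\alpha$ be as in Proposition \ref{prop:alpha}. Then $\alpha':=(\phi\otimes\id_\cZ)\circ\alpha$ satisfies $\alpha'\sim\phi\otimes1_\cZ$, and in particular it is injective. Consider the embedding
\begin{equation}
\Psi:=\alpha'\otimes\rho\otimes\id_E:B\otimes N\otimes E\into M:=(A\otimes\cZ)\otimes(Q\otimes\cZ)\otimes E.
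\end{equation}
Both $N\otimes E$ and $\cZ\otimes Q\otimes\cZ\otimes E$ are isomorphic to $\cD$. So Theorem \ref{thm:all} gives isomorphisms $\theta_B:B\simeq B\otimes N\otimes E$ and $\theta_A:A\simeq M$, each equivalent under $\sim$ to the first factor embedding. Put $\psi:=\theta_A^{-1}\circ\Psi\circ\theta_B$. Then
\begin{equation}
\psi\sim\theta_A^{-1}\circ(\alpha'\otimes1)\sim\theta_A^{-1}\circ(\id_A\otimes1)\circ\phi\sim\phi.
\end{equation}
It suffices to verify (1)--(3) for $\Psi$. Assertion (1) follows from Proposition \ref{prop:between} with $R=A\otimes\cZ\otimes E$.

Let $z_1,z_2\in M$ be the copies of $z$ in the first and second factors $\cZ$, and let $\tau$ be the state from Lemma \ref{lem:gap}. For $x\in B\otimes N\otimes E$, put
\begin{equation}
\delta(x):=\max_{i=1,2}\|[\Psi(x),z_i]\|,\qquad\bar x:=(\id_B\otimes\tau\otimes\id_E)(x)\in B\otimes E.
\end{equation}
Since $\alpha'$ is injective, Lemma \ref{lem:gap} with $R=B\otimes E$ gives
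\begin{equation}\label{eq:bar}
\|x-\bar x\|\le2\delta(x).
\end{equation}
Since $\phi$ is injective, it follows that
\begin{equation}\label{eq:five}
\|[(\alpha\otimes\id_E)(\bar x),z]\|=\|[\Psi(\bar x),z_1]\|\le5\delta(x).
\end{equation}

Suppose that $E=\bC$ and $\pi$ is faithful. Proposition \ref{prop:alpha}(1) and \eqref{eq:five} give $\|\bar x-f(\bar x)1\|\le15\delta(x)$. Together with \eqref{eq:bar}, this proves \eqref{eq:17} with $a_i:=\theta_A^{-1}(z_i)$. Hence (3) holds.

For (2), identify $F(\Psi)$ with the C*-algebra $G$ of those $x\in(B\otimes N\otimes E)_\omega$ whose image in $M_\omega$ commutes with $M$. Let $\chi:G\to E_\omega$ be the u.c.p.\ map induced by $f\otimes\tau\otimes\id_E$. If $x=(x_n)\in G$, then $\lim_\omega\delta(x_n)=0$. So $x=(\bar x_n)$ by \eqref{eq:bar}, and Proposition \ref{prop:alpha}(2) with \eqref{eq:five} gives
\begin{equation}
\chi(x^*x)=\chi(x)^*\chi(x).
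\end{equation}
By polarization, $\chi$ is a *-homomorphism. Every element of $G$ commutes with $1\otimes1\otimes E$, and $\chi$ is the restriction of an $E$-bimodule map. So $\chi(G)\subseteq E_\omega\cap E'$. Finally, $y\mapsto1\otimes1\otimes y$ maps $E_\omega\cap E'$ into $G$ and is a right inverse of $\chi$.
\end{proof}

\begin{cor}\label{cor:types}
Let $\psi$ be as in Theorem \ref{thm:main}, and let $\cD_0$ be any strongly self-absorbing C*-algebra. Then $\psi$ is $\cD_0$-stable if and only if $E$ is $\cD_0$-stable. If $E=\bC$, then $F(\psi)$ has a character and $\psi$ absorbs no strongly self-absorbing C*-algebra.
\end{cor}

\begin{proof}
Since $\cD_0$ is simple, Theorem \ref{thm:main}(2) shows that it embeds unitally in $F(\psi)$ if and only if it embeds unitally in $E_\omega\cap E'$. Apply (D4).
\end{proof}

In particular, the genericity in Theorem \ref{thm:generic} cannot be improved to the existence of an open set of $\cD$-stable embeddings.

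\begin{cor}
Let $A,B$ be unital, separable and $\cD$-stable. In each approximate unitary equivalence class of unital embeddings $B\into A$, the embeddings which are not $\cZ$-stable, but whose intermediate C*-algebras are all $\cD$-stable, are dense. The $\cD$-stable members of the class form a $G_\delta$ set which has empty interior and is not $F_\sigma$.
\end{cor}

\begin{proof}
Take the unitary conjugates of the embedding given by Theorem \ref{thm:main} with $E=\bC$. They are dense in the class, and none is $\cD$-stable. If the $\cD$-stable members formed an $F_\sigma$ set, then this set and its complement would both be dense $G_\delta$ sets, by Theorem \ref{thm:generic}. This contradicts the Baire category theorem.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Take $\phi=\id_\cD$ and $E=\bC$ in Theorem \ref{thm:main}. We obtain a unital endomorphism $\psi$ of $\cD$ with $\psi(\cD)_\omega\cap\cD'=\bC1$, all of whose intermediate C*-algebras are $\cD$-stable. This answers the first question of \cite[Section 6.1]{Sar} for every $\cD$. The cases of purely infinite $\cD$, such as $\cO_2$ and $\cO_\infty$, answer both parts of the second.
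\end{example}

\begin{example}
Let $\phi:B\into A$ be a unital embedding of unital Kirchberg algebras. These are $\cO_\infty$-stable \cite{KP}, so we may take $\cD=\cO_\infty$ and $E=\cZ$. The resulting embedding $\psi\sim\phi$ is $\cZ$-stable, and all of its intermediate C*-algebras are $\cO_\infty$-stable. It is not $\cO_\infty$-stable, because $\cZ$ is finite.
\end{example}

\begin{example}
Omland \cite{Om} showed that the inclusion $C_r^*(P_\infty)\subseteq C_r^*(B_\infty)$ associated with the pure braid group and the braid group is $\cZ$-stable. It has the uncountably many intermediate algebras $C_r^*(\Gamma)$, for $P_\infty\le\Gamma\le B_\infty$. By Theorem \ref{thm:all}, a single isomorphism carries every $C_r^*(\Gamma)$ onto $C_r^*(\Gamma)\otimes\cZ$. It also intertwines the canonical conditional expectations onto these subalgebras with their tensor products with $\id_\cZ$.
\end{example}

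\begin{remark}
Nondegeneracy cannot be dropped from Theorem \ref{thm:all}: the inclusion $\cD\oplus0\subseteq\cD\oplus\cD$ is $\cD$-stable, but the intermediate algebra $\cD\oplus\bC$ is not. Primeness cannot be dropped from Theorem \ref{thm:main}(3): if $\psi\sim\id_A$, then $F(\psi)$ contains the centre of $A$.

The embeddings in Theorem \ref{thm:main} are not irreducible, since the elements $q_k$ commute with the image of $\Psi$. We do not address the irreducible case, nor the third question of \cite[Section 6.1]{Sar}, which concerns crossed products.
\end{remark}

\end{document}
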